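# A short proof of Policastro's estimate for approximation by volume preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Policastro proved that the $L^p$ distance from a Lipschitz deformation to the volume preserving Lipschitz maps is controlled by the deviation of its Jacobian from 1. We give an elementary proof for all $1\le p<\infty$ at once. We spread the excess mass along parallel lines, and then approximate the resulting map by four smooth shears. The proof uses no optimal transport, elliptic theory or outside approximation theorem. It also removes the upper bound on the Jacobian and improves the constants.

## 1. Introduction

Let $U\subset\mathbb R^n$ be a bounded, connected, open set with Lipschitz boundary. Write $|E|$ for Lebesgue measure, $\|\cdot\|_p$ for the norm of $L^p(U)$, and $t_+=\max(t,0)$. Throughout, $1\le p<\infty$.

A map $s:U\to\mathbb R^n$ is *measure preserving* if it pushes Lebesgue measure on $U$ forward to Lebesgue measure on some measurable set. It is *essentially injective* if almost every point has at most one preimage. Let $\mathrm{SDiff}$ be the group of smooth diffeomorphisms of $\mathbb R^n$ with Jacobian 1. Restricted to $U$, its elements are Lipschitz, injective and measure preserving.

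We consider Lipschitz maps $u:U\to\mathbb R^n$ such that
$$
\operatorname{diam}u(U)\le d,\qquad \#u^{-1}(y)\le m\ \text{ for a.e. }y,\qquad \det Du\ge\lambda>0\ \text{ a.e.}\tag{H}
$$
Put
$$
\omega_u(y)=\sum_{u(x)=y}\frac1{\det Du(x)},\qquad J_u(x)=\frac1{\omega_u(u(x))},
$$
where the sum is over the preimages at which $Du$ exists and has positive determinant. If $m=1$, then $J_u=\det Du$ a.e.

### The known result

**Theorem** (Policastro [P, Propositions 2.5, 2.7 and Corollaries 2.6, 2.8]). *Assume (H) and $\det Du\le\Lambda$ a.e.*

**(A)** *With $a=|u(U)|/|U|$, there is a measure preserving $s\in W^{1,\infty}(U,\mathbb R^n)$ such that*
$$
\|u-a^{1/n}s\|_p^p\le C_A\,m^{3p-2}\Big(\frac d\lambda\Big)^p\Big(\frac\Lambda\lambda\Big)^{2p-2}\|a-J_u\|_p^p .
$$

**(B)** *If $m=1$, there is an essentially injective, measure preserving $s\in W^{1,\infty}(U,\mathbb R^n)$ such that*
$$
\|u-s\|_p^p\le C_B\Big(\frac d{\lambda^{1/n}}\Big)^p\Big(1+\frac1{\lambda^p}\Big(\frac\Lambda\lambda\Big)^{2p-2}\Big)\|1-\det Du\|_p^p .
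$$

*The constants $C_A,C_B$ depend only on $n$ and $p$. For $p=1$ they are $5$ and $10$.*

For $p>1$, the proof in [P] uses the existence of optimal transport maps, the $L^p$ theory of the Neumann problem, and the Benamou–Brenier inequality. Its constants blow up as $p\to1$. A separate proof for $p=1$ uses the solution of Monge's problem and the stability of Brenier maps. Both proofs finish with Brenier's polar factorization and the approximation theorem of Brenier and Gangbo [BG]. I know of no other proof.

### What is new

The main contribution is a short, self-contained proof of the following stronger statement.

**Theorem 1.** *Assume (H). For every $a>0$ there is a measure preserving $s\in W^{1,\infty}(U,\mathbb R^n)$, essentially injective if $u$ is, such that*
$$
\|u-a^{1/n}s\|_p\le\frac{2md}\lambda\,\|a-J_u\|_p .
$$

Taking $a=|u(U)|/|U|$ gives (A) with $C_A=2^p$, because $m^p\le m^{3p-2}$ and $\Lambda\ge\lambda$. Taking $a=m=1$ gives (B) with $C_B=2^p$, because $\lambda^{-p}\le\lambda^{-p/n}(1+\lambda^{-p})$ for all $\lambda>0$.

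The starting observation is that neither (A) nor (B) prescribes the image of $s$. So there is no need to transport $\omega_u$ to a given density. It is enough to lower it to at most $1/a$, and this can be done on each vertical line separately.

The whole proof is in Section 2. It uses only change of variables (the area formula), Fubini's theorem, Hölder's inequality and the regularity of Lebesgue measure. Section 3 is a supplement: repeating the same construction $n$ times gives the optimal dependence on $d$ and $\lambda$ in (B).

**Credit for ideas.** Monotone rearrangement along lines is the device of Knothe [K] and Rosenblatt [R]. Lemma 2 is a version of the Brenier–Gangbo theorem without boundary conditions, and we prove it in full. Approximation by permutations of cubes is classical [L, BG]. In [BG], and recently in [GR], the permutation is split into transpositions, each realized approximately by a flow. We instead realize the whole permutation with four shears. This adapts the standard proof that shears act transitively on finite tuples of distinct points; see [A, §1.1].

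## 2. Proof of Theorem 1

A Borel map $v:U\to\mathbb R^n$ has *density* $\rho$, a nonnegative Borel function, if
$$
\int_U\varphi(v(x))\,dx=\int_{\mathbb R^n}\varphi\,\rho\,dy\qquad\text{for all Borel }\varphi\ge0 .
$$
In that case preimages of null sets are null, and $\rho(v)>0$ a.e. in $U$.

### Spreading the excess mass

**Lemma 1.** *Let $v:U\to\mathbb R^n$ be a bounded Borel map with density $\rho\le M$, whose last coordinate takes values in an interval $I$ of length $d$. For every $a>0$ there is a bounded Borel map $w:U\to\mathbb R^n$ such that*
$$
|w^{-1}(E)|\le\frac{|E|}a\ \text{ for all Borel }E,\qquad\quad \|v-w\|_p\le dM\,\Big\|\Big(a-\frac1{\rho(v)}\Big)_+\Big\|_p .
$$

*Proof.* Write $y=(y',t)\in\mathbb R^{n-1}\times\mathbb R$. We may assume $\rho(y',t)=0$ for $t\notin I$. Define
$$
T(y',t)=\Big(y',\ t+\int_{-\infty}^t\big(a\rho(y',r)-1\big)_+\,dr\Big),\qquad w=T\circ v .
$$
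The map $T$ is Borel and moves points by at most $adM$. On each vertical line it is an increasing bi-Lipschitz bijection with derivative $\max(a\rho,1)$ a.e. Substitution on each line and Fubini's theorem give
$$
\int\varphi(T)\max(a\rho,1)\,dy=\int\varphi\,dy\qquad\text{for all Borel }\varphi\ge0.\tag{1}
$$
Hence $a|w^{-1}(E)|=\int \mathbf 1_E(T)\,a\rho\,dy\le|E|$.

Put $g=(a-1/\rho)_+$, with $g=0$ where $\rho=0$, so that $(a\rho-1)_+=g\rho$. On a fixed vertical line, $T$ moves each point by at most $\int g\rho\,dt$, and $\int\rho\,dt\le dM$. Hölder's inequality for the measure $\rho\,dt$ gives
$$
\int|T(y)-y|^p\rho\,dt\le\Big(\int\rho\,dt\Big)\Big(\int g\rho\,dt\Big)^p\le(dM)^p\int g^p\rho\,dt .
$$
Integrating in $y'$ yields $\|w-v\|_p^p\le(dM)^p\|g(v)\|_p^p$. ∎

### Four shears

**Lemma 2.** *Let $n\ge2$, and let $w:U\to\mathbb R^n$ be a bounded Borel map with $|w^{-1}(E)|\le|E|$ for all Borel $E$. Then $w$ is a limit in $L^p(U)$ of elements of $\mathrm{SDiff}$.*

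*Proof.* All cubes are half-open and parallel to the axes.

**Step 1: $w$ is close to a permutation of cubes.** Fix a cube $Q\supset U\cup w(U)$. Given $\varepsilon>0$, partition $Q$ into congruent cubes $P_j$ of diameter less than $\varepsilon$. The sets $w^{-1}(P_j)$ partition $U$, and $|w^{-1}(P_j)|\le|P_j|$. By inner regularity there are compact sets $K_j\subset w^{-1}(P_j)$ with
$$
|K_j|<|P_j|,\qquad \Big|U\setminus\bigcup_jK_j\Big|<\varepsilon .
$$
Subdivide the $P_j$ into smaller congruent cubes, called cells. The $K_j$ are disjoint and compact. So if the cells are small enough, no cell meets two of the $K_j$, and the cells meeting $K_j$ have total volume less than $|P_j|$. There is therefore a permutation of the cells of $Q$ which, for every $j$, sends the cells meeting $K_j$ into $P_j$.

Let $\pi:Q\to Q$ translate the cells according to this permutation. On $K_j$, both $\pi$ and $w$ take values in $P_j$. Hence
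$$
\|\pi-w\|_p^p\le\varepsilon^p|U|+\varepsilon(\operatorname{diam}Q)^p .
$$

It remains to approximate $\pi$. Conjugation by translations and dilations preserves $\mathrm{SDiff}$. So we may assume $Q=[0,N)^n$ and
$$
\pi(z+r)=\sigma(z)+r\qquad(z\in Z,\ r\in[0,1)^n),
$$
where $\sigma$ is a permutation of $Z=\{0,\dots,N-1\}^n$.

**Step 2: $\sigma$ is a product of four shears of $\mathbb Z^n$.** A *shear* is a map $(\xi,\eta)\mapsto(\xi+f(\eta),\eta)$, for some splitting of the coordinates into two groups $\xi$ and $\eta$. Consider the shears
$$
\begin{aligned}
Az&=(z_1+Nz_2+\dots+N^{n-1}z_n,\ z_2,\dots,z_n),\\
Bz&=(z_1,\dots,z_{n-1},\ z_n+Nz_1+\dots+N^{n-1}z_{n-1}).
\end{aligned}
$$
For $z\in Z$ put $\alpha=Az$ and $\beta=B\sigma(z)$. By uniqueness of base $N$ expansions, each of the numbers $\alpha_1$ and $\beta_n$ determines $z$. Hence there are shears $F,G$ of $\mathbb Z^n$ such that, for all $z\in Z$ simultaneously,
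$$
\alpha\ \overset{F}{\longmapsto}\ (\alpha_1,\beta_2,\dots,\beta_n)\ \overset{G}{\longmapsto}\ \beta .
$$
Here $F$ adds a function of the first coordinate to the other coordinates, and $G$ adds a function of the last coordinate to the first. Thus $\sigma=B^{-1}GFA$ on $Z$.

**Step 3: smoothing.** Let $H(\xi,\eta)=(\xi+f(\eta),\eta)$ be one of these four shears, with $\eta\in\mathbb Z^k$. For $0<\delta<1/2$, choose $\chi_\delta\in C_c^\infty((0,1)^k)$ with $0\le\chi_\delta\le1$ and $\chi_\delta=1$ on $[\delta,1-\delta]^k$. Taking integer parts coordinatewise, define on $\mathbb R^n$
$$
H_\delta(\xi,\eta)=\big(\xi+\chi_\delta(\eta-\lfloor\eta\rfloor)\,f(\lfloor\eta\rfloor),\ \eta\big).
$$
This is a smooth shear, so it belongs to $\mathrm{SDiff}$. It maps each bounded set into a bounded set independent of $\delta$. Also,
$$
H_\delta(z+r)=H(z)+r\qquad(z\in\mathbb Z^n,\ r\in[\delta,1-\delta]^n).
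$$
So the composition $S_\delta\in\mathrm{SDiff}$ of the four smoothed shears is bounded on $Q$ uniformly in $\delta$, and equals $\pi$ on $Z+[\delta,1-\delta]^n$. Therefore $S_\delta\to\pi$ in $L^p(Q)$ as $\delta\to0$. ∎

### Conclusion

The area formula [EG, §3.3] states that, for Lipschitz $u$ and measurable $h\ge0$,
$$
\int_Uh\,|\det Du|\,dx=\int_{\mathbb R^n}\sum_{u(x)=y}h(x)\,dy .
$$
Take $h=\varphi(u)/\det Du$ where $\det Du>0$, and $h=0$ elsewhere. This shows that $u$ has density $\omega_u$, after a change on a null set to make it Borel. Since $u$ maps null sets to null sets, (H) gives $\omega_u\le m/\lambda$ a.e. Since preimages of null sets are null, we also get $J_u=\det Du$ a.e. when $m=1$.

*Suppose $n\ge2$.* Apply Lemma 1 to $u$ with $M=m/\lambda$. The map $a^{-1/n}w$ satisfies the hypothesis of Lemma 2, because $|w^{-1}(a^{1/n}E)|\le|E|$. Hence
$$
\inf_{S\in\mathrm{SDiff}}\|u-a^{1/n}S\|_p\le\|u-w\|_p\le\frac{md}\lambda\,\|(a-J_u)_+\|_p.\tag{2}
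$$
If $\|a-J_u\|_p>0$, the bound in Theorem 1 is strictly larger than the right side of (2). So $s=S|_U$ works for some $S\in\mathrm{SDiff}$.

If $\|a-J_u\|_p=0$, then $\omega_u=1/a$ a.e. on $\{\omega_u>0\}$. So $s=a^{-1/n}u$ is measure preserving, and the error is zero.

*Suppose $n=1$.* Then $U$ is an interval, $u$ is strictly increasing, $J_u=u'$ a.e., and $|U|\le d/\lambda$. Take $s(x)=x+c$, with $c$ chosen so that $u-as$ vanishes at some point of $U$. Then
$$
\|u-as\|_p\le|U|^{1/p}\|u'-a\|_1\le|U|\,\|u'-a\|_p\le\frac d\lambda\,\|a-J_u\|_p .
$$
This proves Theorem 1. ∎

## 3. Supplement: the optimal constant

Sharing the expansion equally among the $n$ coordinate directions replaces $m/\lambda$ by its $n$th root.

**Theorem 2.** *Let $n\ge2$ and assume (H). Then*
$$
\inf_{S\in\mathrm{SDiff}}\|u-S\|_p\le n\,d\,\Big(\frac m\lambda\Big)^{1/n}\|(1-J_u)_+\|_p .
$$

*Proof.* We first identify the density of the map $w$ in Lemma 1. The inverse of $T$ is Borel, since $(T^{-1}y)_n<t$ if and only if $y_n<T_n(y',t)$. Put $\tilde\rho=\min(\rho,1/a)\circ T^{-1}$. Applying (1) to $\varphi\tilde\rho$ gives $\int\varphi(T)\rho\,dy=\int\varphi\tilde\rho\,dy$. So $w$ has density $\tilde\rho\le1/a$, and
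$$
\frac1{\tilde\rho(w)}=\max\Big(\frac1{\rho(v)},\,a\Big)\quad\text{a.e.}\tag{3}
$$

Let $\mu=\lambda/m$, so that $J_u\ge\mu$ a.e. If $\mu\ge1$, Lemma 2 applies to $u$ and the infimum is zero. Otherwise put $a_i=\mu^{1-i/n}\le1$ for $0\le i\le n$, and $u_0=u$.

Obtain $u_i$ from $u_{i-1}$ by Lemma 1 with $a=a_i$, using the $i$th coordinate in place of the last. This step changes only the $i$th coordinate. So the $i$th coordinate of $u_{i-1}$ is still that of $u$, and it takes values in an interval of length $d$. By (3) and induction, $u_i$ has a density $\rho_i\le1/a_i$ with $1/\rho_i(u_i)=\max(J_u,a_i)$ a.e. Therefore
$$
\|u_i-u_{i-1}\|_p\le\frac d{a_{i-1}}\|(a_i-J_u)_+\|_p\le d\,\frac{a_i}{a_{i-1}}\|(1-J_u)_+\|_p=d\,\mu^{-1/n}\|(1-J_u)_+\|_p .
$$
Sum over $i$, and apply Lemma 2 to $u_n$, whose density is at most 1. ∎

Arguing as after (2), we conclude that (B) holds in the form
$$
\|u-s\|_p\le2n\,\frac d{\lambda^{1/n}}\,\|1-\det Du\|_p .\tag{4}
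$$
For $n=1$ this is already contained in Theorem 1.

**Sharpness.** For every $d>0$, $0<\lambda<1$ and $p$, the constant in (4) is optimal up to a factor depending only on $n$. Let $U$ be the ball of radius $R=d/(2\lambda^{1/n})$ about the origin, and let $u(x)=\lambda^{1/n}x$. Among sets of measure $|U|$, this ball minimizes $\int|y|^p\,dy$. So every measure preserving $s$ has $\|s\|_p\ge\|x\|_p$. The mean of $|x|$ over $U$ is at least $R/2$, and hence
$$
\|u-s\|_p\ge(1-\lambda^{1/n})\|x\|_p\ge\frac{1-\lambda}n\cdot\frac R2\,|U|^{1/p}=\frac1{4n}\,\frac d{\lambda^{1/n}}\,\|1-\det Du\|_p .
$$

**Remark.** Policastro also deduces estimates without $d$ and $m$, one of them in terms of $\operatorname{dist}(Du,SL(n))$ [P, Proposition 4.1, Corollary 4.2]. There $s$ need only be bounded and a.e. differentiable with $\det Ds=1$, so it may be discontinuous. These statements have a direct proof. If the right side vanishes, take $s=u$. Otherwise, for each cube $P$ of a fine grid that meets $U$, pick $x_P\in P\cap U$ and set $s(x)=u(x_P)+x-x_P$ on $P\cap U$. Then $Ds$ is the identity a.e., and $s\to u$ uniformly as the mesh tends to zero.
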